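\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}

\title[Near-horizon limits of five-brane webs]{A singular Monge--Amp\`ere equation and the near-horizon geometry of five-brane webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a web of $(p,q)$ five-branes in type IIB supergravity. Its field is governed by an equation of Monge--Amp\`ere type with a source along $W$. We construct an asymptotically flat solution, smooth away from the branes, and show that it is the only solution asymptotic to the linearized field. We then prove that the near-horizon limit exists at every junction. The limits are exactly the global warped $AdS_6$ solutions of D'Hoker, Gutperle and Uhlemann. For webs without seven-branes, this proves a conjecture of Apruzzi, Fazzi, Passias, Rosa and Tomasiello.
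\end{abstract}

\maketitle

\section{Introduction}

A five-brane web is a planar graph whose straight edges carry $(p,q)$ charges, conserved at each vertex. In type IIB string theory the junctions of such webs define five-dimensional superconformal field theories \cite{AHK}. For a flat stack of D3, M2 or M5 branes, the holographic dual is found by writing down the asymptotically flat solution and zooming in on its horizon. It is natural to ask whether the same can be done for a junction. Apruzzi, Fazzi, Passias, Rosa and Tomasiello \cite[\S1]{AFPRT} conjectured that the supersymmetric $AdS_6$ solutions of type IIB arise in this way.

The candidate limits are well understood. D'Hoker, Gutperle, Karch and Uhlemann \cite{DGKU} found all local $AdS_6$ solutions, and D'Hoker, Gutperle and Uhlemann \cite{DGU} constructed global ones, which they matched with junctions by comparing charges and symmetries. The local solutions have since been recovered inside classes of Minkowski backgrounds \cite{AGLMZ}, and most recently as the scale-invariant solutions of a master equation for brane intersections \cite{BDTW}. In these works the $AdS_6$ symmetry, or scale invariance, is imposed from the start.

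Much less is known about the asymptotically flat solutions. Lunin \cite{Lunin}, following work on intersecting M5-branes \cite{FS,GKMT}, reduced the supersymmetry conditions for a web to one nonlinear equation, and argued for its solvability by perturbation theory away from the sources. Such an expansion does not reach a junction. The purpose of this paper is to solve Lunin's equation and to prove that scale invariance emerges at every junction.

To state the problem, let $F:\R^2\to\R$ be the maximum of finitely many affine functions whose slopes do not lie on a line. The web $W$ is the set where $F$ is not differentiable, and the charge of an edge is the jump of $\nabla F$ across it. A \emph{junction} is a point $x_0$ at which the subdifferential $\partial F(x_0)$ is a two-dimensional polygon. For $x\in\R^2$, $y\in\R^3$ and $r=|y|$, we consider
\begin{equation}\label{eq:main}
\begin{cases}
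E[K]:=\Delta_yK+\det D^2_xK=0,\quad D_x^2K>0 & \text{for } y\neq0,\\
|y|K(x,y)\to F(x)\ \text{ locally uniformly} & \text{as } y\to0.
\end{cases}
\end{equation}
A function that is smooth for $y\ne0$ and satisfies \eqref{eq:main} is a \emph{solution with source $F$}. It is \emph{regular} if $K-F/|y|$ extends smoothly across $\{y=0,\ x\notin W\}$, with positive definite Hessian in $x$.

Flat space corresponds to $K_{\rm flat}=|x|^2/2-r^2/6$. The linearization of \eqref{eq:main} about it is solved by
\begin{equation}\label{eq:lin}
K_{\lin}=K_{\rm flat}+\frac{v(x,r)}{r},\qquad
v(x,r)=\int_{\R^2}F(\xi)\big(\Pi_r(x-\xi)-r\,\Pi_1(\xi)\big)\,d\xi,
\end{equation}
where $\Pi_r(x)=\frac{r}{2\pi}(|x|^2+r^2)^{-3/2}$ is the Poisson kernel.

\begin{theorem}\label{thm:exist}
There is exactly one solution $K$ on $\R^2\times\R^3$ with source $F$ such that $|y|\,|K-K_{\lin}|$ is bounded. It is regular and invariant under rotations of $y$. It satisfies $D^2_xK\ge I$, and $D_x^2K\to I$ as the distance from $(x,y)$ to $W\times\{0\}$ tends to infinity.
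\end{theorem}

We next describe the behavior at a junction. Let $P$ be a compact convex polygon with support function $\phi_P$, and let $W_P$ be the web of $\phi_P$, which is the union of the outer normal rays of the sides. Let $\G$ be the concave solution of
\begin{equation}\label{eq:G}
\det D^2\G=\tfrac{81}{4}\ \text{ in }\operatorname{int}P,\qquad \G=0\ \text{ on }\partial P,
\end{equation}
and put
\begin{equation}\label{eq:KP}
K_P(x,y)=\frac1{r}\max_{p\in P}\Big(x\cdot p+\big(\tfrac12\,r\,\G(p)^2\big)^{1/3}\Big).
\end{equation}

\begin{theorem}\label{thm:limit}
\begin{enumerate}
\item $K_P$ is a regular solution with source $\phi_P$. Its supergravity fields are those of a global $AdS_6$ solution of \cite{DGU} on the disc, with one pole for each side of $P$. Every global solution on the disc arises from some $P$.
\item Let $K$ be any regular solution with source $F$ near $(x_0,0)$, where $x_0$ is a junction. Let $P=\partial F(x_0)$ and
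\[
K_\lambda(x,y)=\lambda^2K(x_0+\lambda x,\lambda^3y)-\frac{F(x_0)}{\lambda|y|}.
\]
As $\lambda\to0$, we have $|y|K_\lambda\to|y|K_P$ locally uniformly on $\R^5$, and $K_\lambda-K_P\to0$ in $C^\infty_{loc}$ on the complement of $W_P\times\{0\}$.
\end{enumerate}
\end{theorem}

\begin{corr}\label{cor}
Every five-brane web sources an asymptotically flat solution of type IIB supergravity that is smooth away from the branes. At each junction its near-horizon limit exists, and is the global $AdS_6$ solution with the charges of that junction. Every global $AdS_6$ solution on the disc is such a limit.
\end{corr}

\begin{remark}
Part (2) is local and assumes no symmetry, so the limit does not depend on the rest of the web or on the asymptotics. Throughout, there are no seven-branes, and we make no claim about the fields on the branes themselves.
\end{remark}

The proofs rest on a Legendre transform, which turns \eqref{eq:main} into the equation $\det D^2L=1/r$ in three variables. Its homogeneous solutions reduce to \eqref{eq:G}. The technique of reducing a homogeneous Monge--Amp\`ere equation to a polytope and working with the Legendre dual is that of Collins, Tong and Yau \cite{CTY}. They treat $\varphi_t^k\det D^2\varphi=1$ for $k>0$, while for rotationally invariant $K$ our equation is equivalent to the case $k=-4$. The holomorphic description of \eqref{eq:G} goes back to J\"orgens \cite{Jorgens}, and on polygons it is familiar from dimer models \cite{KO,ADPZ}.

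In Section~\ref{sec:phys} we recall the supergravity fields, and in Section~\ref{sec:tools} we set up the Legendre transform and our barriers. Theorems~\ref{thm:exist} and~\ref{thm:limit} are proved in Sections~\ref{sec:exist} and~\ref{sec:limit}. Both use a regularity result at $y=0$, which is proved in Section~\ref{sec:reg} using only Section~\ref{sec:tools}.

\section{Physical motivation}\label{sec:phys}

Write $h=D^2_xK$ and $H=\det h$, and identify the $x$-plane and its dual, the $p$-plane, with $\mathbb C$. By \cite[\S5]{Lunin}, a solution of $E[K]=0$ defines a supersymmetric solution of type IIB supergravity. Lunin's potential is $2K$. With a suitable duality frame and normalization, the Einstein frame metric, the axio-dilaton $B$ and the complex three-form are given by
\begin{equation}\label{eq:fields}
\begin{gathered}
ds^2=H^{-1/4}\big(d\xi^2+h_{ab}\,dx^adx^b\big)+H^{3/4}dy^2,\qquad \xi\in\R^{1,4},\\
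h^{-1}\propto|dp+B\,d\bar p|^2,\qquad F_{(3)}=i\,d\big(*_y\,d_y\nabla_xK\big).
\end{gathered}
\end{equation}
We take this reduction as given.

If $K$ is rotationally invariant, set $t=-r^2K_r$. Then $F_{(3)}=d(-i\nabla_xt)\wedge\mathrm{vol}_{S^2}$. Moreover $t_r=r^2H$, and $t\to F$ as $r\to0$ because $rK$ is concave in $r$. Hence
\[
\Delta_yK+\det D_x^2K=-4\pi F(x)\,\delta_0(y)
\]
as distributions, and $dF_{(3)}$ is the five-brane current of the web.

The map $(\xi,x,y)\mapsto(\lambda^{-1}\xi,\,x_0+\lambda x,\,\lambda^3y)$ pulls the fields of $K$ back to the fields of $K_\lambda$. Thus $\lambda\to0$ is the near-horizon limit, and Corollary~\ref{cor} follows from the two theorems.

The solutions of \cite{DGU} are built from holomorphic functions $A_\pm$ of $\zeta$ in the upper half-plane $\mathbb H$. Define $\kappa^2$, a real function $\G$, and $T$, $R$ by
\begin{equation}\label{eq:data}
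\begin{gathered}
\kappa^2=|A_-'|^2-|A_+'|^2,\qquad \partial\G=(\bar A_+-A_-)A_+'+(A_+-\bar A_-)A_-',\\
T^2=1+\frac{2|\partial\G|^2}{3\kappa^2\G},\qquad R=\frac{T-1}{T+1}.
\end{gathered}
\end{equation}
The fields are
\begin{gather}
ds^2=\sqrt{6\G T}\Big(ds^2_{AdS_6}+\frac{ds^2_{S^2}}{9T^2}+\frac{2\kappa^2}{3\G}|d\zeta|^2\Big),\qquad
B=\frac{A_+'\bar\partial\G-R\bar A_-'\partial\G}{R\bar A_+'\partial\G-A_-'\bar\partial\G},\label{eq:DGU1}\\
F_{(3)}=d\mathcal C\wedge\mathrm{vol}_{S^2},\qquad
\mathcal C=\frac{2i}{3}\Big(\frac{A_+'\bar\partial\G+\bar A_-'\partial\G}{3\kappa^2T^2}-A_+-\bar A_-\Big).\label{eq:DGU2}
\end{gather}
These are \cite[(2.1)--(2.7)]{DGU}, with $\mathcal C$ simplified by the identity $\bar A_-'\partial\G-A_+'\bar\partial\G=\kappa^2(A_+-\bar A_-)$. A \emph{global solution on the disc} is one for which $\kappa^2>0$ in $\mathbb H$, $\G=0$ on $\partial\mathbb H$, and
\begin{equation}\label{eq:poles}
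A_+'=\sum_{l=1}^N\frac{Z_l}{\zeta-\zeta_l},\qquad A_-'=-\sum_{l=1}^N\frac{\bar Z_l}{\zeta-\zeta_l},\qquad \zeta_l\in\R,\quad \sum_l Z_l=0.
\end{equation}
The residues $Z_l$ are the five-brane charges, up to a universal constant.

\section{Legendre transforms and barriers}\label{sec:tools}

Adding an affine function of $x$ to $K$ preserves \eqref{eq:main}. Adding $\ell(x)/|y|$, with $\ell$ affine, changes the source to $F+\ell$. There are also two scalings:
\begin{equation}\label{eq:scal}
K^\theta:=\theta^2K(x,\theta y)\ \text{ has source }\theta F,\qquad
\lambda^2K(\lambda x,\lambda^3y)\ \text{ has source }\lambda^{-1}F(\lambda x).
\end{equation}

\begin{lem}\label{lem:comp}
Let $D\subset\R^2$ be a disc. Let $K_1,K_2$ be $C^2$ and convex in $x$ on $D\times\{0<|y|<\rho\}$, with $|y|K_i$ continuous on the closure. Suppose that $E[K_1]\ge0\ge E[K_2]$, and that $|y|K_1\le|y|K_2$ wherever $x\in\partial D$, $|y|=\rho$ or $y=0$. Then $K_1\le K_2$.
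\end{lem}

\begin{proof}
The function $K_1-K_2-\eps/|y|+\eps|y|^2$ tends to $-\infty$ as $y\to0$. At an interior maximum we would have $0\le D_x^2K_1\le D_x^2K_2$ and $\Delta_yK_1<\Delta_yK_2$, so that $E[K_1]<E[K_2]$. Hence this function is at most $\eps\rho^2$. Let $\eps\to0$.
\end{proof}

For rotationally invariant $K$, put $w=rK$, so that $r^2E[K]=rw_{rr}+\det D_x^2w$. When $D^2_xw>0$, let
\[
L(p,r)=\sup_x\big(x\cdot p-w(x,r)\big).
\]
Under the change of variables $p=\nabla_xw$ we have
\begin{equation}\label{eq:leg}
D^2L=w_{ab}\,dx^adx^b-w_{rr}\,dr^2,\qquad \det D^2L=\frac{-w_{rr}}{\det D^2_xw},\qquad rD_p^2L=h^{-1}.
\end{equation}
So $E[K]=0$ if and only if $L$ is convex in $(p,r)$ and
\begin{equation}\label{eq:MA}
\det D^2L=\frac1r.
\end{equation}
Likewise, $E[K]\le0$ if and only if $\det D^2L\ge1/r$. We use the standard theory of Alexandrov solutions \cite{Figalli}.

\begin{lem}\label{lem:strict}
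Let $L$ be an Alexandrov solution of \eqref{eq:MA} on $\R^2\times(0,\infty)$ such that $L/(|p|+r)\to\infty$ as $|p|+r\to\infty$. Then $L$ is strictly convex and smooth.
\end{lem}

\begin{proof}
The set $\Gamma$ where $L$ touches a supporting plane is convex and bounded. Its closure has an extreme point at which $r$ is maximal, and this point lies in $\{r>0\}$. By Caffarelli's theorem \cite{Caffarelli}, a contact set with an extreme point in the domain is a single point. Strictly convex solutions are smooth by the interior estimates.
\end{proof}

The next lemma converts a bound on $|y|K$ into a bound on $K$ where there is no source. We write $D_\rho$ for the disc of radius $\rho$ about $0$.

\begin{lem}\label{lem:barrier}
Let $K_*$ be smooth on $\overline D_2\times\{|y|\le1\}$, with $E[K_*]=0$ and $0\le D_x^2K_*\le\Lambda I$. Let $K$ be a solution with source $0$ on this set, and suppose that $|y|(K-K_*)\le\eps$, where $0<\eps\le M$. Then $K\le K_*+C(\Lambda,M)\,\eps$ for $x\in D_{1/2}$.
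\end{lem}

\begin{proof}
Fix a smooth convex radial function $\sigma(x)$ that equals $|x|-1$ for $|x|\ge1/2$. For $A\ge1$ put
\[
Q=\sqrt{\sigma^2+Ar}\le2\sqrt A,\qquad \phi=\sigma+Q\ge0.
\]
Then $0<\phi_\sigma<2$, $\phi_{\sigma\sigma}=Ar/Q^3$ and $\phi_{rr}=-A^2/(4Q^3)$. In particular $\phi$ is convex in $x$. On $D_{1/2}$ we have $\sigma\le-1/2$, so
\[
\phi=\frac{Ar}{Q-\sigma}\le Ar,\qquad \phi_\sigma=\frac{\phi}{Q}\le\frac{Ar}{Q^2}.
\]
Outside $D_{1/2}$ we have $\det D^2\sigma=0$. It follows that
\[
\det D^2_x\phi=\phi_\sigma^2\det D^2\sigma+\phi_\sigma\phi_{\sigma\sigma}\,(\operatorname{cof}D^2\sigma)(\nabla\sigma,\nabla\sigma)\le\frac{CA^{3/2}r}{Q^3},
\qquad \Delta_x\phi\le\frac{CA^{3/2}}{Q^3}.
\]
Therefore
\[
E\Big[K_*+\frac{\eps\phi}{r}\Big]\le\frac{\eps}{rQ^3}\Big(-\frac{A^2}{4}+C(\Lambda+M)A^{3/2}\Big),
\]
which is negative if $A$ is large in terms of $\Lambda$ and $M$. Since $\phi\ge2$ on $\partial D_2$, Lemma~\ref{lem:comp} gives $K\le K_*+\eps(1+\phi/r)$.
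\end{proof}

\begin{prop}\label{prop:conv}
Let $K_j$ and $K_*$ be regular solutions on a fixed neighborhood of $(x_1,y_1)$, on which $|y|(K_j-K_*)\to0$ uniformly. If $y_1=0$, assume that they all have source $0$ there. Then $K_j\to K_*$ in $C^\infty$ near $(x_1,y_1)$.
\end{prop}

\begin{proof}
We first show that the convergence is uniform. This is clear if $y_1\ne0$. If $y_1=0$, then Lemma~\ref{lem:barrier}, after scaling, gives $K_j\le K_*+o(1)$. Since $K_j$ is superharmonic in $y$, for $|y|\le\rho$ we also have
\[
K_j(x,y)\ge\min_{|y'|=\rho}K_j(x,y')\ge K_*(x,y)-C\rho-o(1).
\]
As $\rho$ is arbitrary, $K_j\to K_*$ uniformly.

Now extend $\det$ by $0$ outside the cone of nonnegative matrices. Then $E$ is degenerate elliptic everywhere, and it is smooth and uniformly elliptic near $D^2K_*$. For such an operator, Savin's theorem \cite[Theorem 1.1]{Savin} gives a $C^{2,\alpha}$ bound, with Hessian close to $D^2K_*$, for every solution that is uniformly close enough to $K_*$. Schauder estimates and interpolation complete the proof.
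\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

\subsection{Construction of the solution}
The function $v$ in \eqref{eq:lin} is harmonic in $\R^2\times(0,\infty)$ and has boundary values $F$. Since $\nabla_xv=\Pi_r*\nabla F$, it is convex in $x$, hence concave in $r$, and
\begin{equation}\label{eq:v}
|\nabla_xv|\le C,\qquad |D^2v|\le C/r.
\end{equation}
For any function $u(x,r)$ we have
\[
r^2E\big[K_{\rm flat}+u/r\big]=r(u_{rr}+\Delta_xu)+\det D_x^2u.
\]
Taking $u=v$ shows that $E[K_{\lin}]\ge0$.

Let $v_\delta$ be the convolution of $v$ in $x$ with an even mollifier of width $\delta$. It is harmonic, $0\le v_\delta-v\le C\delta$, and $0\le D_x^2v_\delta\le C(r+\delta)^{-1}I$. The function $\chi_\delta(r)=\delta^{-2}r\log(1+\delta/r)$ satisfies $r\chi_\delta''=-(r+\delta)^{-2}$. So for a large constant $A$, independent of $\delta$,
\[
\overline K_\delta=K_{\rm flat}+\frac{v_\delta+A\chi_\delta}{r}
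\quad\text{satisfies}\quad E[\overline K_\delta]\le0,\qquad \overline K_\delta\ge K_{\lin}.
\]
Let $L_\delta\le L_{\lin}$ be the Legendre transforms of $r\overline K_\delta$ and $rK_{\lin}$. They are smooth and convex on $\R^2\times(0,\infty)$, and $\det D^2L_\delta\ge1/r\ge\det D^2L_{\lin}$.

Define $L$ to be the supremum of all convex functions $L'\le L_{\lin}$ with $\det D^2L'\ge1/r$ in the Alexandrov sense. This class contains every $L_\delta$. It is closed under maxima and locally uniform limits, so it contains $L$. On a ball compactly contained in the half-space, replace $L$ by the solution of \eqref{eq:MA} with the same boundary values. The result is at least $L$, and it is still below $L_{\lin}$ by the comparison principle, so it lies in the class. Hence $L$ solves \eqref{eq:MA}.

By \eqref{eq:v} and concavity in $r$, we have $v\le C(1+|x|+r)$. Since $\chi_1\le1$,
\[
L\ge L_{\lin}-C\ge\frac{(|p|-C)_+^2}{2r}+\frac{r^3}{6}-C(1+r).
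\]
So Lemma~\ref{lem:strict} applies, and $L$ is smooth. Let $w$ be its Legendre transform in $p$, and let $K=w/r$. Then $E[K]=0$ for $y\neq0$, and
\[
0\le r(K-K_{\lin})\le C\delta+A\chi_\delta(r)\qquad\text{for every }\delta>0.
\]
Thus $r(K-K_{\lin})$ is bounded, and it tends to $0$ uniformly as $r\to0$. So $K$ is a solution with source $F$.

To bound $h$ from below we average over symmetries, as in \cite{BT}. For $e\in\R^2$ let
\[
L^e(p,r)=\tfrac12\big(L(p+re,r)+L(p-re,r)\big)-\tfrac12r|e|^2.
\]
Shears preserve \eqref{eq:MA}, so $\det D^2L^e\ge1/r$ by Minkowski's determinant inequality. Also $D_p^2L_{\lin}\le I/r$, because $v$ is convex in $x$, and this gives $L^e\le L_{\lin}$. Hence $L^e\le L$. Letting $e\to0$ gives $D^2_pL\le I/r$, which by \eqref{eq:leg} means that $h\ge I$. By Proposition~\ref{prop:axis}, $K$ is regular.

\subsection{Asymptotic flatness}
Suppose that $d_j=\max\big(|y_j|,\operatorname{dist}(x_j,W)\big)\to\infty$. Let $\ell_j$ be an affine function supporting $F$ at $x_j$. Writing $d=d_j$, put
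\[
K_j(x,y)=\frac1{d^2}\Big(K(x_j+dx,\,dy)-\frac{\ell_j(x_j+dx)}{d|y|}-d\,x_j\cdot x-\frac{|x_j|^2}{2}-v_r(x_j,d)\Big).
\]
These are regular solutions, and
\[
r(K_j-K_{\rm flat})=d^{-3}\big(v(x_j+dx,dr)-\ell_j(x_j+dx)-dr\,v_r(x_j,d)+O(1)\big).
\]
By \eqref{eq:v}, this is $O(d^{-2})$ on bounded sets. After passing to a subsequence, $y_j/d_j$ converges. If the limit is $0$, then $K_j$ has source $0$ on $D_1$ for large $j$. In either case Proposition~\ref{prop:conv} shows that $h(x_j,y_j)=D_x^2K_j(0,y_j/d_j)\to I$. It also shows that the derivatives of $h$ at $(x_j,y_j)$ tend to $0$, so the fields \eqref{eq:fields} tend to those of flat space.

\subsection{Uniqueness}
Let $K$ and $K'$ be two solutions as in the theorem, not assumed symmetric. After subtracting a linear function from $F$ and from $v$, we may assume that $F(x)\to\infty$ as $|x|\to\infty$. Fix $\rho>1$ and $\theta\in(\frac12,1)$. With $C_0$ independent of $\rho$ and $\theta$, we have $r(K^\theta-K')\le C_0+\Theta$, where
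\[
\Theta=r(K^\theta_{\lin}-K_{\lin})=-(1-\theta^2)\frac{r|x|^2}{2}+(1-\theta^4)\frac{r^3}{6}+\theta v(x,\theta r)-v(x,r).
\]
By \eqref{eq:v}, $|v-F|\le C_\rho(1+r|x|)$ for $r\le\rho$, and $|v|+|v_r|\le C_\rho(1+|x|)$ for $\rho/2\le r\le\rho$. The first bound shows that $\Theta\to-\infty$ as $|x|\to\infty$, uniformly for $r\le\rho$. The second shows that $\Theta\le C_\rho(1-\theta)$ at $r=\rho$. At $r=0$ we have $r(K^\theta-K')=(\theta-1)F\le C(1-\theta)$.

Lemma~\ref{lem:comp}, applied on large discs, now gives
\[
K^\theta\le K'+\frac{C_0}{\rho}+\frac{C_\rho(1-\theta)}{|y|}\qquad\text{for }|y|<\rho.
\]
Let $\theta\to1$ and then $\rho\to\infty$ to obtain $K\le K'$. Exchanging $K$ and $K'$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

\subsection{The homogeneous solution}
The function $\G$ in \eqref{eq:G} is continuous on $P$, and smooth and positive in the interior. Set
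\[
\gamma=-D^2\G,\qquad T^2=1+\frac{|d\G|_\gamma^2}{3\G},\qquad z=\Big(\frac{r}{2\G}\Big)^{1/3},\qquad L_P=-\big(\tfrac12r\G^2\big)^{1/3}=-z\G.
\]
Differentiating in the variables $(p,r)$ gives
\begin{equation}\label{eq:hess}
\nabla_pL_P=-\frac{2z}{3}\nabla\G,\qquad D^2L_P=\frac{2z}{3}\gamma+\frac{2\G}{z}dz^2,\qquad D_p^2L_P=\frac{2z}{3}\Big(\gamma+\frac{d\G^2}{3\G}\Big).
\end{equation}
Since $z_r=z/(3r)$, we find
\[
\det D^2L_P=\frac{4z^2}{9}\cdot\frac{81}{4}\cdot\frac{2\G z}{9r^2}=\frac1r.
\]
By concavity $\G\ge c\operatorname{dist}(\cdot,\partial P)$, so $\G^{2/3}$ has infinite slope at $\partial P$. The maximum in \eqref{eq:KP} is therefore attained in the interior. Hence $K_P$ is smooth for $y\ne0$ and $E[K_P]=0$. Also
\begin{equation}\label{eq:KPbound}
\phi_P\le rK_P\le\phi_P+Cr^{1/3},\qquad \lambda^2K_P(\lambda x,\lambda^3y)=K_P(x,y).
\end{equation}
In particular $K_P$ is a solution with source $\phi_P$.

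\subsection{Identification of the fields}
Let $\psi=-\frac29\G$, so that $\det D^2\psi=1$, and define
\begin{equation}\label{eq:A}
A_+=\tfrac34(p-\nabla\psi),\qquad \bar A_-=\tfrac34(p+\nabla\psi).
\end{equation}
If $\mu$ and $1/\mu$ are the eigenvalues of $D^2\psi$, then the differential of $A_+$ with respect to $\bar A_-$ is $\frac{1-\mu}{1+\mu}$ times a reflection. So $A_+$ is a holomorphic function of $A_-$, and $\nu=dA_+/dA_-$ satisfies $|\nu|=|1-\mu|/(1+\mu)<1$.

\begin{lem}\label{lem:poles}
Let $P$ have $N$ vertices. There is a diffeomorphism $\zeta:\operatorname{int}P\to\mathbb H$ in which $A_\pm$ are holomorphic and satisfy \eqref{eq:poles}, with $Z_l=\frac{3i}{4\pi}(m_{l+1}-m_l)$. Here $m_1,\dots,m_N$ are the vertices in cyclic order.
\end{lem}

\begin{proof}
Extend $\psi$ by $+\infty$ outside $P$. At a vertex $m$, choose an affine function $\ell$ with $\ell(m)=0$ and $\ell\ge\frac12|p-m|^2$ on $P$. By comparison $\psi\ge\frac12|p-m|^2-\ell$, so $\partial\psi(m)\ne\emptyset$.

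On the other hand, $\partial\psi$ is empty on each open side. To see this, say the side lies in $\{p_2=0\}$ and $P\subset\{p_2\ge0\}$. If $\psi$ had a subgradient there, there would be a largest $b$ with $\psi\ge bp_2$ on $P$. Then $0\le\psi-bp_2\le o(s)$ on $J\times[0,s]$, for any compact segment $J$ of the open side. This is impossible, because a solution of $\det D^2\psi=1$ on a rectangle has oscillation at least a fixed multiple of the area.

The map $\mathrm{id}+\partial\psi$ is onto $\R^2$ and has a Lipschitz inverse. So $\Omega=(\mathrm{id}+\nabla\psi)(\operatorname{int}P)$ is a simply connected domain whose complement is the disjoint union of the $N$ sets $m+\partial\psi(m)$. These sets are closed, convex and unbounded, have interior, and contain no line. Thus $\partial\Omega$ consists of $N$ curves that meet only at $\infty$.

Let $\zeta\in\mathbb H$ be a conformal parameter for the image of $A_-$. By Carath\'eodory's theorem the Riemann map extends continuously to the boundary, and each of the $N$ curves corresponds to an open arc. A conformal map is not constant on an arc, so these arcs are separated by single points $\zeta_1,\dots,\zeta_N$, which we may take to be finite.

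Now $p=\frac23(A_++\bar A_-)$ is a bounded harmonic function of $\zeta$, and on each arc it equals a vertex. Its cluster set at $\zeta_l$ is the segment joining the two neighboring values. This segment lies in $\partial P$, because $p:\mathbb H\to\operatorname{int}P$ is a homeomorphism. So the vertices occur in cyclic order, and
\[
p=\text{const}-\frac1\pi\sum_l(m_{l+1}-m_l)\arg(\zeta-\zeta_l).
\]
Applying $\partial$ and $\bar\partial$ gives \eqref{eq:poles}.
\end{proof}

From \eqref{eq:A} we obtain
\begin{equation}\label{eq:dG}
d\G=2\operatorname{Re}\big((\bar A_+-A_-)\,d(A_++\bar A_-)\big),\qquad \gamma=2\kappa^2|d\zeta|^2.
\end{equation}
So $\G$ and $T$ agree with the functions in \eqref{eq:data}, and $A_\pm$ define a global solution on the disc. We now compare its fields with those of $K_P$.

\emph{The metric.} By \eqref{eq:leg} and \eqref{eq:hess}, $H=(3rzT)^{-2}$, so $H^{-1/4}=z^2\sqrt{6\G T}$. Also $h_{ab}\,dx^adx^b+H\,dr^2=r^{-1}D^2L_P$. Substituting into \eqref{eq:fields} gives
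\[
ds^2=\sqrt{6\G T}\Big(z^2d\xi^2+\frac{dz^2}{z^2}+\frac{ds^2_{S^2}}{9T^2}+\frac{\gamma}{3\G}\Big),
\]
which is the metric in \eqref{eq:DGU1}.

\emph{The axio-dilaton.} The form $h^{-1}$ is proportional to $\gamma+d\G^2/(3\G)$, and hence to $|\omega|^2$ with $\omega=\bar\partial\G\,d\bar\zeta+R\,\partial\G\,d\zeta$. Using $\frac32dp=A_+'d\zeta+\bar A_-'d\bar\zeta$, we find
\[
\omega\ \propto\ \big(R\bar A_+'\partial\G-A_-'\bar\partial\G\big)\,dp+\big(A_+'\bar\partial\G-R\bar A_-'\partial\G\big)\,d\bar p.
\]
This gives the function $B$ in \eqref{eq:DGU1}.

\emph{The three-form.} Since $t=w-rw_r$, we have $\nabla_xt=p-r\,\partial_rp$, where the derivative is taken at fixed $x$. Differentiating $x=\nabla_pL_P$ gives
\[
r\,\partial_rp=\frac13\Big(\gamma+\frac{d\G^2}{3\G}\Big)^{-1}d\G=\frac{\gamma^{-1}d\G}{3T^2}=\frac23\cdot\frac{A_+'\bar\partial\G+\bar A_-'\partial\G}{3\kappa^2T^2}.
\]
Hence $-i\nabla_xt$ is the function $\mathcal C$ in \eqref{eq:DGU2}.

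Conversely, take any global solution on the disc, and put $p=\frac23(A_++\bar A_-)$. By \eqref{eq:poles}, $p$ is the harmonic extension of a step function with jumps $-\frac{4\pi i}{3}Z_l$. It is known that the directions of the $Z_l$ turn strictly monotonically through one full turn, and that $\G\to0$ at the poles; see \cite{FU} and \cite[\S3.1, Corollary 6.1]{Kim}. So the values of the step function are the consecutive vertices of a convex polygon $P$. By the Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{Duren}, $p$ is a diffeomorphism onto $\operatorname{int}P$.

By \eqref{eq:data}, $\nabla_p\G=3(A_+-\bar A_-)$. It follows that $-D^2_p\G=2\kappa^2|d\zeta|^2>0$. The Jacobians of $\nabla_p\G$ and $p$ with respect to $\zeta$ are $-9\kappa^2$ and $-\frac49\kappa^2$, so $\det D_p^2\G=81/4$. Thus $\G$ solves \eqref{eq:G}, the relations \eqref{eq:A} hold, and the solution is the one attached to $P$. In particular a global solution on the disc is determined by its charges, a point raised in \cite[\S6]{Kim}.

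\subsection{Regularity of $K_P$}
Let $x$ stay in a compact set disjoint from $W_P$, and let $r\to0$. By Proposition~\ref{prop:axis}, it suffices to bound
\[
h^{-1}=\tfrac43z^4\big(\G\gamma+\tfrac13d\G^2\big).
\]
We have $x=3z\nabla\psi$ and $r=2\G z^3$. Since $x$ stays away from $0$, the point $p$ tends to $\partial P$. There $|\nabla\psi|\ge c$ by convexity, so $z$ is bounded.

Near a pole, $\nabla\psi=-\frac43Z_l\log|\zeta-\zeta_l|+O(1)$. Its direction therefore tends to a normal of the $l$-th side, which is the outer normal by convexity. Since $x$ stays away from the outer normal rays, $\zeta$ stays away from the poles.

Map $\mathbb H$ to the unit disc, and let $\delta$ be the distance from $\zeta$ to the circle. Away from the poles, $A_\pm$ and their derivatives are bounded. So $\nabla\psi$ is bounded, and $\G\le C\delta$ by \eqref{eq:dG}. The Schwarz--Pick lemma gives $1-|\nu|\ge c\delta$. The larger eigenvalue of $D^2\psi$ is $(1+|\nu|)/(1-|\nu|)$, so it is at most $C/\delta$. Hence $\G\gamma$ is bounded, and so is $h^{-1}$. This proves part (1).

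\subsection{The near-horizon limit}
Using the symmetries of Section~\ref{sec:tools}, we may assume that $x_0=0$, that $0\in\operatorname{int}P$, and that $K$ is defined on $\overline D_1\times\{|y|\le1\}$ with source $\phi_P$. Fix $\eps\in(0,\frac12)$. We claim that
\begin{equation}\label{eq:sandwich}
K_P^{1-\eps}-C_\eps\le K\le K_P^{1+\eps}+C_\eps
\end{equation}
for some constant $C_\eps$, in the notation of \eqref{eq:scal}.

By Lemma~\ref{lem:comp}, it is enough to check this on the boundary after multiplying by $|y|$. At $y=0$ it says that $(1-\eps)\phi_P\le\phi_P\le(1+\eps)\phi_P$. On $\partial D_1$ these inequalities are strict, so by continuity they persist for $|y|\le r_\eps$, with some $r_\eps>0$. For $|y|\ge r_\eps$, \eqref{eq:sandwich} holds once $C_\eps$ is large. This proves the claim.

By \eqref{eq:KPbound}, the functions $K_P^{1\pm\eps}$ are invariant under the near-horizon scaling. Hence
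\[
K_P^{1-\eps}-\lambda^2C_\eps\le K_\lambda\le K_P^{1+\eps}+\lambda^2C_\eps
\qquad\text{for }|x|<\lambda^{-1},\ |y|<\lambda^{-3}.
\]
Letting $\lambda\to0$ and then $\eps\to0$ shows that $|y|K_\lambda\to|y|K_P$ locally uniformly. Near a point $x\notin W_P$, the functions $K_\lambda$ and $K_P$ have the same linear source, which we may subtract. Smooth convergence then follows from Proposition~\ref{prop:conv}. \qed

\section{Regularity}\label{sec:reg}

It remains to show that the plane $\{y=0\}$ is not singular away from the web. Near such a point $F$ is affine, so we may take the source to be $0$.

\begin{prop}\label{prop:axis}
Let $K$ be a rotationally invariant solution with source $0$ near $(0,0)$. Suppose that $h\ge\mu I$ for some $\mu>0$. Then $K$ extends smoothly across $\{y=0\}$ near $(0,0)$.
\end{prop}

\begin{proof}
After scaling, $K$ is defined on $\overline D_2\times\{0<r\le1\}$. We shrink the disc finitely many times without comment. Note that $H\ge\mu^2$ and $h\le(H/\mu)I$.

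\emph{Step 1: a rough bound.} By Lemma~\ref{lem:barrier} with $K_*=0$, $K$ is bounded above. Since $rK$ is concave in $r$ and vanishes at $r=0$, $K$ is decreasing in $r$. So $K$ is bounded, and it has a limit $K(x,0)$. By convexity it is uniformly Lipschitz in $x$. Hence $\int H(x,r)\,dx\le C$, since this integral is the area of a gradient image. Put
\[
g=-\frac{K_r}{r}=\frac{t}{r^3}=\frac1{r^3}\int_0^rH(x,s)\,s^2\,ds\ \ge\ \frac{\mu^2}{3}.
\]
The function $K(x,0)-K(x,r)=\int_0^rsg\,ds$ is nonnegative and Lipschitz in $x$, and its integral in $x$ is at most $Cr^2$. It is therefore at most $Cr^{2/3}$. Since $t$ increases with $r$, we have $t(x,r)/(2r)\le K(x,r)-K(x,2r)$. Thus
\begin{equation}\label{eq:rough}
g\le Cr^{-4/3}\qquad\text{for }r\le\tfrac12.
\end{equation}

\emph{Step 2: $g$ is bounded.} Let $\mathcal M=\partial_r^2+\frac4r\partial_r$. The equation and its derivative in $r$ give
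\[
H=3g+rg_r,\qquad \mathcal Mg+(\operatorname{cof}h)^{ab}g_{ab}=0.
\]
For $\eps>0$ let $b(r)=2-r^{1/3}+\eps r^{-2}$. Then $b\ge1$, $b'<0$, and
\[
\mathcal Mb=-\tfrac{10}{9}r^{-5/3}-2\eps r^{-4}\le-\tfrac12r^{-5/3}\,b.
\]
Let $\eta=\rho_0^2-|x|^2$, where $D_{\rho_0}$ is a disc on which \eqref{eq:rough} holds. Consider $Y=\eta^8g/b$ on $D_{\rho_0}\times(0,\frac12]$. By \eqref{eq:rough}, $Y\to0$ as $r\to0$, and $Y\le C$ at $r=\frac12$.

At an interior maximum of $Y$ we have
\[
\frac{g_r}{g}=\frac{b'}{b}<0,\qquad \frac{\mathcal Mg}{g}\le\frac{\mathcal Mb}{b},\qquad \frac{D_x^2g}{g}\le\frac{C}{\eta^2}I.
\]
The first relation gives $H\le3g\le Cr^{-4/3}$. Since $\operatorname{tr}(\operatorname{cof}h)\le2H/\mu$, the equation for $g$ yields
\[
0\le-\tfrac12r^{-5/3}+Cr^{-4/3}\eta^{-2}.
\]
So $\eta^2\le Cr^{1/3}$ at this point, and $Y\le C\eta^8r^{-4/3}\le C$. The constant does not depend on $\eps$. Letting $\eps\to0$ gives $g\le C$.

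\emph{Step 3: the $C^{1,1}$ bound.} The Hessian in $x$ of the average $3r^{-3}\int_0^rK(x,s)s^2\,ds$ lies between $\mu I$ and $(3g/\mu)I$. Letting $r\to0$ gives $\mu I\le D^2K(\cdot,0)\le CI$. We also have $cr^2\le K(x,0)-K(x,r)\le Cr^2$. For $x_1$ near $0$ and small $\rho$, the function
\[
\widetilde K(x,r)=\rho^{-2}\big(K(x_1+\rho x,\rho r)-K(x_1,0)-\rho\,\nabla K(x_1,0)\cdot x\big)
\]
therefore solves $E[\widetilde K]=0$ and satisfies
\[
c|x|^2-Cr^2\le\widetilde K\le C|x|^2-cr^2\qquad\text{for }|x|,\,r\le c/\rho.
\]
On any fixed compact subset of the half-space, once $\rho$ is small, the Legendre transform $\widetilde L$ of $r\widetilde K$ solves \eqref{eq:MA} and is comparable to $|p|^2/r+r^3$.

Along any sequence with $\rho\to0$, a subsequence of the $\widetilde L$ converges to an Alexandrov solution with the same bounds. This limit is strictly convex by Lemma~\ref{lem:strict}. The interior estimates then bound $D^2\widetilde L$ from above and below on compact sets, uniformly along the subsequence. The point $(x,r)=(0,1)$ corresponds to a bounded value of $p$. So $D^2\widetilde K(0,1)=D^2K(x_1,\rho)$ is bounded, uniformly in $x_1$ and $\rho$.

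Together with Step 2, this bounds the full Hessian of $K$ in $(x,y)$ for $y\ne0$. Since $\{y=0\}$ has codimension three, $K$ is $C^{1,1}$ across it.

\emph{Step 4: smoothness.} Let $U(q,y)$ be the Legendre transform of $K$ in $x$. It is $C^{1,1}$, it satisfies $cI\le U_{qq}\le CI$, and almost everywhere
\[
\Delta_yU-\operatorname{tr}\big(U_{yq}U_{qq}^{-1}U_{qy}\big)-\frac1{\det U_{qq}}=0.
\]
The left side is a smooth concave function of $D^2U$ on $\{U_{qq}>0\}$. Its derivative in the direction of a symmetric matrix $S$ is
\[
\sum_{i=1}^3S(e_i',e_i')+\frac{\operatorname{tr}(U_{qq}^{-1}S_{qq})}{\det U_{qq}},\qquad e_i'=\big(-U_{qq}^{-1}U_{qy_i},\,e_i\big),
\]
so it is uniformly elliptic on compact subsets. Take the infimum of its tangent planes over a compact set containing the range of $D^2U$. This gives a concave, uniformly elliptic equation on all symmetric matrices, of which $U$ is a $C^{1,1}$ solution, and hence a viscosity solution. By the Evans--Krylov theorem \cite{CC} and Schauder estimates, $U$ is smooth. Therefore $K$ is smooth.
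\end{proof}

\end{document}
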